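\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sat}{sat}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\SL}{SL}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\title{Overcomplete Tensor Decomposition\\ Beyond the Koszul--Young Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

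\begin{document}
\maketitle

\begin{abstract}
Kothari, Moitra and Wein decompose generic $n_1\times n_2\times n_3$ tensors of rank $r\le(1-\eps)(n_2+n_3)$ in polynomial time, assuming $n_1\le n_2\le n_3=O(n_2)$ and $n_1\to\infty$. They also show that no additive flattening of Koszul--Young type passes $n_2+n_3$. We give a polynomial-time algorithm that does pass this threshold. For $n\times n\times n_3$ tensors with $n_3$ a small constant times $n^2$, it reaches $r\le n_3+(3/2-\eps)n$, using a flattening whose rank is not additive. We also remove the assumption $n_3=O(n_2)$, reaching $(1-\eps)\min\{n_2+n_3,\,n_1n_2\}$ in every format with $n_1\ge 8/\eps$. Our methods settle two of their open problems: we reach rank $(2-\eps)n$ for symmetric order-3 tensors and $(1-\eps)n^2$ for order-4 tensors.

For $n\times n\times n$ tensors we do not improve the constant $2$, and we prove two limitations instead. A flattening of Koszul--Young type needs size $2^{\Omega(1/\eps)}$ to be additive at rank $(2-\eps)n$. Under an average-case MinRank hypothesis, no polynomial-time rational algorithm detects generic rank up to $n^{1+\delta}$, for any $\delta>0$.
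\end{abstract}

\tableofcontents

\section{Introduction}

A tensor $T\in\RR^{n_1\times n_2\times n_3}$ has rank at most $r$ if it can be written as
\begin{equation}\label{eq:T}
T=\sum_{\ell=1}^r a_\ell\otimes b_\ell\otimes c_\ell .
\end{equation}
For moderate $r$ the terms are usually determined by $T$, which is why tensors are useful for learning latent variable models. We ask how large $r$ can be when the \emph{components} $a_\ell,b_\ell,c_\ell$ are generic and the running time is polynomial. The tasks are to find $r$ (\emph{rank detection}), to find the terms (\emph{decomposition}), and to prove that they are unique. We order the modes so that $n_1\le n_2\le n_3$. The tensor is \emph{overcomplete} if $r>n_3$, and we call $r-n_3$ its \emph{excess}.

\subsection{Prior Work}

\paragraph{Generic case.}
For $n\times n\times n$ tensors, simultaneous diagonalization handles $r\le n$~\cite{LRA}, and Koiran~\cite{Koi} reached $4n/3$. Kruskal's uniqueness theorem, whose range is about $3n/2$, has recently been made algorithmic~\cite{BSS,Siv}. The strongest guarantee we know of is that of Kothari, Moitra and Wein~\cite{KMW}. Using the Koszul--Young flattenings of~\cite{LO}, they reach $(1-\eps)(n_2+n_3)$ in time $\poly(n_3 2^{\alpha/\eps})$, where $\alpha=n_3/n_2$ is bounded and $n_1\to\infty$.

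In very unbalanced formats the known guarantees require $r\le n_3$. The task is then to recover $r$ rank-1 matrices from their span. This was done for $r$ up to about $n_1n_2/4$ in~\cite{JLV} and $n_1n_2/2$ in~\cite{DWW}. The constant $1-\eps$ was known for certifying that a generic subspace contains \emph{no} rank-1 matrix~\cite{DJL}. The normal form algorithm of~\cite{TV} addresses recovery in this range, but its polynomial running time rests on a conjecture.

\paragraph{Random case.}
With random components, rank $n^{3/2}$ is reachable up to logarithmic factors~\cite{MSS}. It was suggested in~\cite{KMW} that generic components are harder.

\paragraph{Barriers.}
A flattening of \emph{Koszul--Young type} is a linear map $M$ with $M(a\otimes b\otimes c)=X(a)\otimes bc^\top$. It is \emph{additive} at rank $r$ if, for generic components, $\rank M(T)$ is the sum of the ranks of the $r$ flattened terms. This forces $r\le n_2+n_3$~\cite{KMW}. For $n\times n\times n$ tensors, Lovitz~\cite{Lov} showed that no additive linear flattening passes $2n$, sharpening~\cite{EGOW}. Nonlinear flattenings that escape the related cactus barrier appear in~\cite{DoM}. We know of no decomposition algorithm based on them.

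\subsection{Our Contributions: Upper and Lower Bounds}

\begin{theorem*}[Upper Bounds, Informal]
Fix $\eps>0$. Generic tensors can be decomposed in polynomial time, and their decomposition is unique, in each of the following ranges.
\begin{itemize}
\item Format $n\times n\times n_3$ with $n_3/n^2$ a small constant, and $r\le n_3+(3/2-\eps)n$.
\item Every format with $n_1\ge8/\eps$, and $r\le(1-\eps)\min\{n_2+n_3,\,n_1n_2\}$.
\item Every format, and $r\le\min\{n_3+(1-\eps)n_2,\ n_1\lfloor\eps n_2/4\rfloor\}$.
\item Symmetric $n\times n\times n$ tensors with $r\le(2-\eps)n$, and $n\times n\times n\times n$ tensors with $r\le(1-\eps)n^2$, for large $n$.
\end{itemize}
\end{theorem*}

The first item is our main result. In those formats the previous guarantees had no positive excess, and additive flattenings of Koszul--Young type stop at excess $n$. The gain is a constant factor in the excess, and is of lower order in $r$ itself.

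The idea is to antisymmetrize in two modes at once. The slices of $T$ span a subspace $U$ of the hidden space $W=\Span\{a_\ell\otimes b_\ell\}$. Consider the ideals that $U$ and $W$ generate in a product of two exterior algebras. The generator $a_\ell\otimes b_\ell$ is killed by both $a_\ell$ and $b_\ell$, so it contributes slightly less than a typical matrix would. Summed over $\Theta(n^2)$ generators, this makes up for $\Theta(n)$ missing ones, and the two ideals agree in a bounded degree. We then read $W$ off from the ideal. The exact threshold comes from the tightness of Shearer's bound for the quantum local lemma, conjectured in~\cite{SMLM} and proved in~\cite{HLSZ}.

One would most like to reach rank $n^{3/2}$ for generic $n\times n\times n$ tensors. We show, conditionally, that this is impossible.

\begin{theorem*}[Lower Bounds, Informal]
Consider $n\times n\times n$ tensors.
\begin{itemize}
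\item A flattening of Koszul--Young type that is additive at rank $(2-\eps)n$ has size $2^{\Omega(1/\eps)}$.
\item If MinRank is hard on average, then no polynomial-time rational algorithm solves rank detection or decomposition for generic components up to rank $n^{1+\delta}$, for any $\delta>0$.
\end{itemize}
\end{theorem*}

The second item covers efficiently computable flattenings of any degree, additive or not. The range between $2n$ and $n^{1+o(1)}$ remains open.

\paragraph{Model of computation.}
As in~\cite{Koi,KMW}, arithmetic and eigenvalue computations are exact. We make no claims about robustness to noise.

\section{Main Results}

\subsection{Preliminaries}

A property holds \emph{generically} if it holds outside the zero set of a nonzero polynomial. A matrix with polynomial entries has its largest rank at generic points. So one example suffices to prove generic spanning or independence; we call this \emph{semicontinuity}. Real points are Zariski dense, so we may prove generic statements over $\CC$.

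The decomposition~\eqref{eq:T} is \emph{unique} if every decomposition with at most $r$ terms has the same terms. Our algorithms need only an upper bound on $r$, so they also solve rank detection.

We write $A,B,C$ for the spaces containing $a_\ell,b_\ell,c_\ell$. For a space $Q$ of dimension $q$ we use two standard facts about its exterior powers $\Lambda^jQ$. If $a\neq0$ and $\xi\in\Lambda^jQ$, then $a\wedge\xi=0$ exactly when $\xi\in a\wedge\Lambda^{j-1}Q$. If $j<q$ and $v\wedge\xi=0$ for all $v\in Q$, then $\xi=0$.

\subsection{Upper Bounds}

\subsubsection{Finding Rank-1 Matrices}

For $W\subseteq Q\otimes B$, put $W_0=B$ and
\[ W_D=(\Sym^DQ\otimes B)\cap(Q^{\otimes(D-1)}\otimes W)\qquad(D\ge1). \]
Contraction with $y\in Q^*$ gives maps $\iota_y:W_{D+1}\to W_D$. We write $\iota_1,\iota_2$ for the first two coordinate functionals.

The space $W_{D+1}$ consists of the elements of $Q\otimes W_D$ whose image in $Q\otimes Q\otimes W_{D-1}$ is symmetric in the first two factors. We store it as a subspace of $Q\otimes W_D$. Each step then takes time polynomial in $q$ and the dimensions of the $W_D$, even when $D$ is large.

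\begin{algorithm}[Rank-1 matrices in $W$]\label{alg:one}
Let $r=\dim W$. Compute $W_2,W_3,\dots$ until $\dim W_D=\dim W_{D+1}=r$ for some $D\ge1$. Output the images under $\iota_1^{D-1}$ of the eigenvectors of $\iota_2\iota_1^{-1}:W_D\to W_D$.
\end{algorithm}

This is a version of the normal form method of~\cite{TV}. We avoid their conjecture by letting $D$ be polynomially large and bounding all the intermediate dimensions.

\begin{theorem}\label{thm:dense}
Let $r\le\min\{(1-\eps)n_1n_2,\,(n_1-1)(n_2-1)\}$. Algorithm~\ref{alg:one} recovers $r$ generic rank-1 $n_1\times n_2$ matrices from their span, up to scaling, in time $(n_1n_2)^{O(1/\eps)}$.

If also $r\le n_3$, generic tensors~\eqref{eq:T} have a unique decomposition, which can be found in polynomial time. The same holds for generic $n\times n\times n\times n$ tensors with $r\le\min\{(1-\eps)n^2,(n-1)^2\}$.
\end{theorem}

\subsubsection{Koszul--Young Flattenings in Every Format}

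Fix $p\ge0$ and $q$ with $p+2\le q\le n_1$. Let $\bar a_\ell\in Q=\RR^q$ consist of the first $q$ coordinates of $a_\ell$. The Koszul--Young flattening of $T$ is
\[ M:\Lambda^pQ\otimes C^*\to\Lambda^{p+1}Q\otimes B,\qquad \omega\otimes\gamma\mapsto\sum_\ell\gamma(c_\ell)\,(\bar a_\ell\wedge\omega)\otimes b_\ell . \]

\begin{definition}
The pairs $(\bar a_\ell,b_\ell)$, with all $\bar a_\ell\ne0$, are \emph{$j$-independent} if $\sum_\ell\xi_\ell\otimes b_\ell=0$ with $\xi_\ell\in\bar a_\ell\wedge\Lambda^{j-1}Q$ forces every $\xi_\ell$ to vanish.
\end{definition}

\begin{algorithm}[Decomposition from one flattening]\label{alg:ky}\leavevmode
\begin{enumerate}
\item Let $I_{p+1}$ be the image of $M$.
\item For $j=p,\dots,1$, compute $I_j=\{w\in\Lambda^jQ\otimes B: v\wedge w\in I_{j+1}\text{ for all }v\in Q\}$.
\item Run Algorithm~\ref{alg:one} on $I_1$ to get the $\bar a_\ell\otimes b_\ell$.
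\item Solve linear systems for the $c_\ell$, and then for the $a_\ell$.
\end{enumerate}
\end{algorithm}

\begin{theorem}[Uniqueness theorem]\label{thm:unique}
Suppose that
\begin{enumerate}
\item[(i)] the coordinates $a_{\ell,1}$ are nonzero and the ratios $a_{\ell,2}/a_{\ell,1}$ are distinct;
\item[(ii)] the pairs $(\bar a_\ell,b_\ell)$ are $(p+2)$-independent;
\item[(iii)] the pairs $(\bar a_\ell,c_\ell)$ are $(q-p)$-independent;
\item[(iv)] the matrices $b_\ell\otimes c_\ell$ are linearly independent.
\end{enumerate}
Then~\eqref{eq:T} is unique and Algorithm~\ref{alg:ky} finds it. Running the algorithm and checking the conditions both take time polynomial in $n_3$ and $\sum_{j\le p+2}\binom qj$.
\end{theorem}

\begin{theorem}[Success for generic tensors]\label{thm:generic}
Let $r\le qm$ for an integer $m$. Fix vectors $b_\ell$ and $c_\ell$ such that any $(p+2)m$ or fewer of the $b_\ell$ are independent, and any $(q-p)m$ or fewer of the $c_\ell$ are independent. Then (i)--(iv) hold for generic $\bar a_\ell$.
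\end{theorem}

\begin{corollary}\label{cor:formats}
Let $0<\eps<1$ and $2\le n_1\le n_2\le n_3$. Generic tensors have a unique decomposition, which can be found in the stated time, in each of these cases.
\begin{enumerate}
\item[(a)] $n_2=n_3=n$, $n_1\ge2p+2$ and $r\le(2p+2)\lfloor n/(p+2)\rfloor$, in time $\poly(n,2^p)$.
\item[(b)] $T=\sum_\ell u_\ell^{\otimes3}$ with $u_\ell\in\RR^n$ and $r\le(2p+2)\lfloor(n-2p-2)/(p+2)\rfloor$, in time $\poly(n,2^p)$. Here uniqueness is among symmetric decompositions.
\item[(c)] $r\le\min\{n_3+(1-\eps)n_2,\ n_1\lfloor\eps n_2/4\rfloor\}$, in time $\poly(n_3)\,(2n_3/n_2)^{O(1/\eps)}$.
\item[(d)] $n_1\ge8/\eps$ and $r\le(1-\eps)\min\{n_2+n_3,\,n_1n_2\}$, in time $n_3^{O(1/\eps)}$.
\end{enumerate}
\end{corollary}

Up to rounding, (a) gives rank $n$ with two slices, Koiran's $4n/3$ with four, and $3n/2$ with six. With $q=2p+2$ slices it gives $2n(1-\frac2{q+2})-O(q)$. The corresponding bound in~\cite{KMW} is $2n(1-\frac4q)-\frac{q^3}4$, for $q\ge18$.

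\subsubsection{Beyond Rank $n_2+n_3$}

Let $E=\Lambda A\otimes\Lambda B$ be the ordinary tensor product of the two exterior algebras. Its graded pieces are $E_{i,j}=\Lambda^iA\otimes\Lambda^jB$. Elements of $V:=E_{1,1}=A\otimes B$ commute with each other. Fix $h\ge2$. For $U\subseteq V$ and $i\ge1$ put
\[ J_i(U)=U\cdot E_{i-1,i-1}\subseteq E_{i,i},\qquad \sat(U)=\{w\in V: w\cdot E_{h-1,h-1}\subseteq J_h(U)\}. \]

\begin{algorithm}[Decomposition beyond $n_2+n_3$]\label{alg:beyond}\leavevmode
\begin{enumerate}
\item Let $U\subseteq V$ be the span of the $n_3$ slices of $T$ along the third mode.
\item Compute $\sat(U)$.
\item Run Algorithm~\ref{alg:one} on $\sat(U)$ to get the $a_\ell\otimes b_\ell$, and solve for the $c_\ell$.
\end{enumerate}
\end{algorithm}

Let $x_h$ be the largest zero of the Laguerre polynomial $L_h$. The $x_h$ increase strictly with $h$, and $x_h/(4h)\to1$~\cite[\S3.3 and \S6.32]{Sze}. Put
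\[ z_h=1/x_h,\qquad \kappa_h=2(1-hz_h). \]
Thus $\kappa_h\to3/2$. Already $z_3\approx0.159$ and $\kappa_3\approx1.046>1$.

\begin{theorem}[Main theorem]\label{thm:beyond}
Fix $h\ge2$ and $0<\eps<\kappa_h$. For every sufficiently small $\delta>0$, the following holds for all sufficiently large $n$. Suppose
\[ (z_h-3\delta)n^2\le n_3\le(z_h-2\delta)n^2,\qquad r\le n_3+(\kappa_h-\eps)n . \]
Then an $n\times n\times n_3$ tensor~\eqref{eq:T} with generic components has a unique decomposition, and Algorithm~\ref{alg:beyond} finds it in time $n^{O(h)}$.
\end{theorem}

\begin{corollary}\label{cor:beyond}
For every $\eps>0$ there is $\beta_1>0$ such that the following holds for every fixed $\beta_0\in(0,\beta_1)$ and all large $n$. If $\beta_0n^2\le n_3\le\beta_1n^2$ and
\[ r\le n_3+(3/2-\eps)n, \]
then generic $n\times n\times n_3$ tensors~\eqref{eq:T} have a unique decomposition, which can be found in time $n^{O(1/\beta_0)}$.
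\end{corollary}

The space $J_h(U)$ is the image of a linear flattening $E_{h-1,h-1}\otimes C^*\to E_{h,h}$ of $T$. Its rank is not additive, because the generators commute. The lower bounds of~\cite{KMW} explicitly leave room for such flattenings.

\subsection{Lower Bounds}

\subsubsection{Flattenings of Koszul--Young Type}

\begin{theorem}\label{thm:size}
Let $M(a\otimes b\otimes c)=X(a)\otimes bc^\top$ be a linear flattening of $n_1\times n\times n$ tensors, and let $s=\max_a\rank X(a)\ge1$. Suppose $0<\eps\le1/24$ and $\rank M(T)\ge(1-\eps)2ns$ for some $T$. Then $s\ge(4/3)^{\lfloor1/(12\eps)\rfloor}$.
\end{theorem}

So polynomial-size flattenings of this type are additive only up to rank $2n-\Omega(n/\log n)$. Corollary~\ref{cor:formats}(a) matches this. The proof also shows that a matrix space of rank $s$ has noncommutative rank at most $(2-\Omega(1/\log 2s))s$. The bound $2s$ is from~\cite{FR}, and the ratio can approach $2$~\cite{DeM}.

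\subsubsection{General Rational Algorithms}

Let $\mathcal M_{w,\rho}$ be the set of $w\times w\times w$ tensors for which some nontrivial combination of the first-mode slices has rank at most $\rho$. Deciding membership is the MinRank problem.

\begin{theorem}\label{thm:minrank}
Let $1\le\rho\le n$. Let $f$ be a nonzero polynomial that vanishes on all $n\times n\times n$ tensors of rank at most $4\rho n$. Then there are $w$ with $\sqrt{\rho n}<w\le n$ and an affine map $\Phi$ such that $f\circ\Phi$ is a nonzero polynomial vanishing on $\mathcal M_{w,\rho}$.
\end{theorem}

This theorem is unconditional. To deduce hardness we assume the following.

\begin{hypothesis}\label{hyp}
Fix any $\delta>0$ and put $\rho=\lceil w^\delta\rceil$. There is no family of polynomial-size Boolean circuits that, for infinitely many $w$ and for some prime $\pi$ with $\poly(w)$ bits, distinguishes the following two distributions on $\FF_\pi^{w\times w\times w}$ with advantage $1/2$. The first is uniform. In the second, the first $w-1$ slices are uniform, and the last is a uniform combination of them plus $YZ^\top$, with $Y,Z\in\FF_\pi^{w\times\rho}$ uniform.
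\end{hypothesis}

This is a large-field form of an assumption used in cryptography; see~\cite{CMV} for a binary form. The known algebraic attacks~\cite{KS,Bar} take time exponential in $\rho$ in this regime.

A \emph{rational algorithm} is a possibly non-uniform algorithm using $+,-,\times,\div$, sign tests, and the constants $0$ and $1$. We say that it \emph{decomposes} $T$ if it outputs a monic polynomial $\chi$ of degree $r$ and vector-valued polynomials $a,b,c$ with
\[ T=\sum_{\chi(\theta)=0}a(\theta)\otimes b(\theta)\otimes c(\theta). \]
This is the natural output when the only irrational step is diagonalizing one matrix with simple spectrum, as in the algorithms above.

\begin{corollary}\label{cor:hard}
Assume Hypothesis~\ref{hyp} and fix $\delta>0$. No polynomial-time rational algorithm solves rank detection, or decomposition, for generic $n\times n\times n$ tensors of all ranks up to $n^{1+\delta}$.
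\end{corollary}

\subsection{Open Problems}

\begin{itemize}
\item Can generic $n\times n\times n$ tensors of rank $(2+\delta)n$ be decomposed in polynomial time, or does hardness begin at $2n$?
\item Can the excess $3n/2$ be raised to $2n$? Does Theorem~\ref{thm:beyond} extend to growing $h$, and so to smaller $n_3$?
\item Do these algorithms have versions that tolerate noise?
\end{itemize}

\section{Proofs for Upper Bounds}

\subsection{Proof of Theorem~\ref{thm:dense}}

\begin{lemma}\label{lem:eig}
Let $W\subseteq Q\otimes B$ have a basis $a_\ell\otimes b_\ell$, $\ell\le r$, that satisfies condition (i). Suppose $\dim W_D=\dim W_{D+1}=r$ for some $D\ge1$. Then Algorithm~\ref{alg:one} finds this basis up to scaling, and $W$ contains no other rank-1 matrices.
\end{lemma}

\begin{proof}
The tensors $a_\ell^{\otimes D}\otimes b_\ell$ are independent, as we see by applying $\iota_1^{D-1}$. So they form a basis of $W_D$, and likewise for $D+1$. Hence $\iota_1$ is invertible, and $\iota_2\iota_1^{-1}$ is diagonal in this basis with distinct eigenvalues $a_{\ell,2}/a_{\ell,1}$.

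If $0\ne u\otimes v\in W$, then $u^{\otimes(D+1)}\otimes v\in W_{D+1}$. So $u_1\ne0$, and $u^{\otimes D}\otimes v$ is one of the eigenvectors.
\end{proof}

\begin{lemma}\label{lem:EN}
Let $\dim B=n$. If $W'\subseteq Q'\otimes B$ contains no complex rank-1 matrix, then $W'_D=0$ for $D\ge n$.
\end{lemma}

\begin{proof}
Let $q'=\dim Q'$ and $S=\Sym Q'^*$. The space $W'_D$ is dual to the degree-$D$ part of the module $N=(S\otimes B^*)/(S\cdot W'^\perp)$.

The projective variety of rank-1 matrices has dimension $n+q'-2$. So some $n+q'-1$ elements of $W'^\perp$ have no common zero on it. They form an $n\times(n+q'-1)$ matrix of linear forms that has rank $n$ at every nonzero point of $Q'$. Its maximal minors therefore generate an ideal of the generic codimension $q'$. The Eagon--Northcott complex is then a minimal resolution of this ideal~\cite[Theorem~A2.10]{Eis}.

In particular the $\binom{n+q'-1}{n}$ minors are linearly independent, so they span $S_n$. They annihilate $N$ by Cramer's rule, and $N$ is generated in degree $0$.
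\end{proof}

Now let $q=n_1$ and $n=n_2$, and let $W$ be spanned by $r$ generic matrices $a_\ell\otimes b_\ell$. Put $t=\lceil2/\eps\rceil$ and $\Delta=n(q(n+1))^t$. We show that $\dim W_D\le\Delta$ for all $D$, and that $\dim W_D=r$ for $D\ge n+2\Delta$. By Lemma~\ref{lem:eig}, this proves the first claim of the theorem.

\paragraph{Small $D$.}
Specialize each $a_\ell$ to a coordinate vector, using each one at most $\lceil r/q\rceil$ times. Then $W=\bigoplus_ie_i\otimes B_i$ still has dimension $r$. The $B_i$ are generic subspaces of codimension at least $\max\{1,\eps n-1\}\ge\eps n/2$, so any $t$ of them intersect in $0$.

Now $W_D=\bigoplus_\mu\mu\otimes\bigcap_{e_i\mid\mu}B_i$, where $\mu$ runs over the monomials of degree $D$. Only monomials in fewer than $t$ variables contribute. So $\dim W_D\le\Delta$ for $D\le n$. By semicontinuity the same bound holds generically.

\paragraph{The eventual dimension.}
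We use the general position theorem~\cite[Ch.~III, \S1]{ACGH}. It says that a generic $c$-plane meets an irreducible nondegenerate complex projective variety of codimension $c$ transversally, in points any $c+1$ of which are independent. Such a plane is spanned by $c+1$ generic points of the variety.

For rank-1 matrices, $c=(q-1)(n-1)\ge r$. So $\mathbb P(W)$ meets them in exactly the $r$ planted points, and the intersection is reduced. This intersection is the projectivization of the sheaf on $\mathbb P(Q)$ defined by the module $\bigoplus_DW_D^*$. The sheaf therefore has length one at each $[a_\ell]$ and vanishes elsewhere. Hence $\dim W_D=r$ for all large $D$.

\paragraph{Stabilization.}
Let $W'$ consist of the matrices in $W$ whose first row is zero. It contains no rank-1 matrix, and the kernel of $\iota_1$ on $W_D$ is $W'_D$. By Lemma~\ref{lem:EN}, $\dim W_D$ is nonincreasing for $D\ge n$. So for some $D$ with $n\le D\le n+2\Delta$, the spaces $W_D,W_{D+1},W_{D+2}$ have equal dimension.

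Define $Z_y=\iota_y\iota_1^{-1}$ on $W_D$. These operators commute, because $Z_yZ_{y'}\iota_1^2=\iota_y\iota_{y'}$ on $W_{D+2}$. For $u\in W_D$, the tensor $(y_1,\dots,y_j)\mapsto Z_{y_1}\cdots Z_{y_j}u$ is symmetric and lies in $Q^{\otimes(j-1)}\otimes W_{D+1}$. It therefore lies in $W_{D+j}$, and it determines $u$. So the dimension never drops again, and it must equal $r$.

\paragraph{Tensors.}
If $r\le n_3$, the $c_\ell$ are independent and the slices of $T$ span $W$. Any decomposition with at most $r$ terms must then give a basis of $W$ made of rank-1 matrices. So it uses the same matrices $a_\ell\otimes b_\ell$, and these determine the $c_\ell$. For order $4$, merge the last two modes. The argument used only that the merged vectors are independent, which holds generically for $r\le n^2$. \qed

\subsection{Proof of Theorem~\ref{thm:unique}}

For $2\le j\le q$, $j$-independence implies $(j-1)$-independence: wedge a relation with every $v\in Q$. Put
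\[ I'_j=\sum_\ell(\bar a_\ell\wedge\Lambda^{j-1}Q)\otimes b_\ell . \]

The map $M$ factors through $H=\bigoplus_\ell\bar a_\ell\wedge\Lambda^pQ$, which has dimension $r\binom{q-1}p$. The map out of $H$ is injective by (ii). Under the pairing of $\Lambda^pQ$ with $\Lambda^{q-p}Q$, the transpose of the map into $H$ becomes the map $(\xi_\ell)\mapsto\sum\xi_\ell\otimes c_\ell$ on $\bigoplus_\ell\bar a_\ell\wedge\Lambda^{q-p-1}Q$. This is injective by (iii). So $\rank M=r\binom{q-1}p$ and $I_{p+1}=I'_{p+1}$.

We show by downward induction that $I_j=I'_j$ for $1\le j\le p$. Clearly $I'_j\subseteq I_j$. Let $w\in I_j$. By $(j+1)$-independence,
\[ v\wedge w=\sum_\ell\varphi_\ell(v)\otimes b_\ell \]
for unique linear maps $\varphi_\ell:Q\to\bar a_\ell\wedge\Lambda^jQ$. Wedging with $v$ again and using $(j+2)$-independence gives $v\wedge\varphi_\ell(v)=0$ for all $v$.

The Koszul complex is exact at $\Lambda^{j+1}Q$ because $j+1<q$. So $\varphi_\ell(v)=v\wedge\eta_\ell$ for some $\eta_\ell\in\Lambda^jQ$. Then $v\wedge\bar a_\ell\wedge\eta_\ell=0$ for all $v$, so $\eta_\ell\in\bar a_\ell\wedge\Lambda^{j-1}Q$. Finally, $w-\sum\eta_\ell\otimes b_\ell$ is killed by every $v$, so it is zero. Thus $w\in I'_j$.

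Hence $W=I_1$ has basis $\bar a_\ell\otimes b_\ell$. An element of $W_2$ has the form $\sum v_\ell\otimes\bar a_\ell\otimes b_\ell$ with $\sum(v_\ell\wedge\bar a_\ell)\otimes b_\ell=0$. By $2$-independence each $v_\ell$ is a multiple of $\bar a_\ell$. So $\dim W_2=r$, and Lemma~\ref{lem:eig} applies with $D=1$. The first $q$ slices of $T$ then determine the $c_\ell$, and (iv) determines the $a_\ell$.

For uniqueness, take any decomposition with at most $r$ terms. Each term contributes at most $\binom{q-1}p$ to $\rank M$. So there are exactly $r$ terms, and their images under the flattening are nonzero and have direct sum $I_{p+1}$. Their truncated first two factors therefore form $r$ independent rank-1 elements of $I_1$. By Lemma~\ref{lem:eig} these are the $\bar a_\ell\otimes b_\ell$, up to order and scaling. The rest is determined as before. \qed

\subsection{Proof of Theorem~\ref{thm:generic} and Corollary~\ref{cor:formats}}

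\begin{lemma}\label{lem:indep}
Let $r\le qm$ and $j\le q$. If any $jm$ or fewer of the $b_\ell$ are independent, then the pairs $(\bar a_\ell,b_\ell)$ are $j$-independent for generic $\bar a_\ell$.
\end{lemma}

\begin{proof}
The condition is open on nonzero $\bar a_\ell$. Take $\bar a_\ell=e_{i(\ell)}$, using each index at most $m$ times. In a relation $\sum\xi_\ell\otimes b_\ell=0$, the coefficient of the basis vector $e_S\in\Lambda^jQ$ involves only the $b_\ell$ with $i(\ell)\in S$. There are at most $jm$ of these.
\end{proof}

The same specialization, with $m=1$, is used in~\cite{Lov}. The lemma gives (ii) and (iii), and (i) is clear.

For (iv), fix $\ell$. Split the other indices into two sets of sizes less than $(p+2)m$ and $(q-p)m$. Choose a functional that kills the $b$'s in the first set but not $b_\ell$, and one that kills the $c$'s in the second set but not $c_\ell$. Their product isolates $b_\ell\otimes c_\ell$. This proves Theorem~\ref{thm:generic}.

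For part (a) of the corollary, take $q=2p+2$ and $m=\lfloor n/(p+2)\rfloor$. For (b), restrict the second and third modes to the last $n-q$ coordinates $u'_\ell$ of $u_\ell$. The first $q$ coordinates are generic for fixed $u'_\ell$, so the theorem applies. The term $u_\ell\otimes u'_\ell\otimes u'_\ell$ determines $u_\ell^{\otimes3}$.

In (c) and (d), let $r$ be the given upper bound on the rank. If $r\le n_3$, use Theorem~\ref{thm:dense}, taking $\eps=1/2$ there in case (c). Otherwise take $m=\lfloor\eps n_2/4\rfloor$ in (c) and $m=\lfloor\eps(n_2+n_3)/4\rfloor$ in (d). In both cases
\[ r\le n_2+n_3-4m,\qquad r\le mn_1,\qquad 4\le n_2/m\le8/\eps . \]
Put $q=\lceil r/m\rceil$ and $p=\lfloor n_2/m\rfloor-2$. Then $p+2\le q\le n_1$ and $(p+2)m\le n_2$. Also $(q-p)m<r+4m-n_2\le n_3$. So Theorem~\ref{thm:generic} applies. The running time follows from
\[ \sum_{j\le p+2}\binom qj\le\Big(\frac{eq}{p+2}\Big)^{p+2}\le\Big(\frac{4er}{n_2}\Big)^{8/\eps}. \qquad\qed \]

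\subsection{Proof of Theorem~\ref{thm:beyond} and Corollary~\ref{cor:beyond}}

Let $W=\Span\{a_\ell\otimes b_\ell\}$, and let $U\subseteq W$ be the span of the slices. The proof rests on three propositions, proved in Sections~\ref{sec:ideals} and~\ref{sec:sat}. In each, $\dim A=\dim B=n$ is large, while $h$ and $\delta$ are fixed.

\begin{proposition}\label{prop:nonzero}
If $W$ is spanned by at most $(z_h-\delta)n^2$ generic rank-1 matrices, then $J_h(W)\ne E_{h,h}$.
\end{proposition}

\begin{proposition}\label{prop:equal}
Under the hypotheses of Theorem~\ref{thm:beyond}, $J_h(U)=J_h(W)$.
\end{proposition}

\begin{proposition}\label{prop:sat}
Let $R\le n^2/2$, and suppose $J_h(W')\neq E_{h,h}$ when $W'$ is spanned by $R$ generic rank-1 matrices. If $W$ is spanned by at most $R-\delta n^2$ generic rank-1 matrices, then $\sat(W)=W$.
\end{proposition}

Take $R=\lfloor(z_h-\delta)n^2\rfloor$, noting that $z_h\le z_2<1/3$. For large $n$ we have $r\le R-\delta n^2/2$. So the propositions give
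\[ \sat(U)=\sat(W)=W. \]
Since $2\lceil r/n\rceil\le n$, Lemma~\ref{lem:indep} shows that the pairs $(a_\ell,b_\ell)$ are $2$-independent. As before, Lemma~\ref{lem:eig} applies with $D=1$. So Algorithm~\ref{alg:beyond} succeeds, and all its matrices have size $n^{O(h)}$.

For uniqueness, let $\tilde W$ be the analogue of $W$ for another decomposition with at most $r$ terms. Then $J_h(U)\subseteq J_h(\tilde W)$. By semicontinuity, $\dim J_h(\tilde W)\le\dim J_h(W)=\dim J_h(U)$. So equality holds, and $\tilde W\subseteq\sat(U)=W$. By Lemma~\ref{lem:eig}, each term has the form $a_\ell\otimes b_\ell\otimes c$. The $a_\ell\otimes b_\ell$ are independent and the $c_\ell$ are nonzero. So each $\ell$ occurs exactly once, with $c=c_\ell$. This proves the theorem.

For the corollary, choose $h$ with $z_{h+2}<n_3/n^2\le z_{h+1}$. Then $h=O(1/\beta_0)$, and $h$ is large when $\beta_1$ is small. Apply the theorem with $\eps/3$, taking $\delta$ so small that $z_h-3\delta>z_{h+1}$. Restrict the first two modes to
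\[ \nu=\Big\lceil\sqrt{n_3/(z_h-5\delta/2)}\Big\rceil\le n \]
coordinates. Since $\nu/n\ge\sqrt{z_{h+2}/z_h}$, for large $h$ we have $(\kappa_h-\eps/3)\nu\ge(3/2-\eps)n$. So the theorem decomposes the restricted tensor, uniquely. Write $\bar b_\ell$ for the restriction of $b_\ell$. Generically the $\bar b_\ell\otimes c_\ell$ are independent, which determines the full $a_\ell$. The $a_\ell\otimes c_\ell$ are also independent, which determines the full $b_\ell$. \qed

\subsection{Spanning Lemmas}

For a graph $\Gamma$ with vertex weights $x_v\ge0$ and edge weights $y_e\ge0$, define
\[ \mu(\Gamma)=\sum_{\text{matchings }\mathcal M}(-1)^{|\mathcal M|}\prod_{e\in\mathcal M}y_e\prod_{v\text{ unmatched}}x_v . \]
Expanding at a vertex $v$ gives
\[ \mu(\Gamma)=x_v\,\mu(\Gamma-v)-\sum_{u\sim v}y_{uv}\,\mu(\Gamma-v-u). \]
The next lemma is essentially the theorem of He, Li, Sun and Zhang~\cite{HLSZ} for constraints on pairs. We include a proof, using their idea of splitting one space, because we need rank-1 generators.

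\begin{lemma}\label{lem:shearer}
Suppose $\mu(\Gamma)\le0$. There is a constant $K$ such that the following holds for every $N\ge1$. Let $\dim V_v\le x_vN$ for each $v$. For each edge $uv$, let $W_{uv}\subseteq V_u\otimes V_v$ be spanned by at least $y_{uv}N^2+KN$ generic rank-1 tensors. Then the spaces $W_{uv}\otimes\bigotimes_{w\ne u,v}V_w$ together span $\bigotimes_wV_w$.
\end{lemma}

\begin{proof}
We use induction on the number of vertices. If a proper induced subgraph has $\mu\le0$, apply the lemma to it. Otherwise fix $v$, and for each neighbor $u$ put
\[ s_u=\mu(\Gamma-v)/\mu(\Gamma-v-u)>0. \]
Expanding $\mu(\Gamma-v)$ at $u$ shows that $s_u\le x_u$, and that lowering $x_u$ by $s_u$ makes $\mu(\Gamma-v)$ zero. Expanding $\mu(\Gamma)$ at $v$ gives $x_v\le\sum_uy_{uv}/s_u$.

We can therefore write $V_v=\bigoplus_uV^u$ with $\dim V^u\le\lceil y_{uv}N/s_u\rceil$. (If $v$ is isolated, then $V_v=0$.) Choose $Z_u\subseteq V_u$ of dimension $\min\{\dim V_u,\lceil s_uN\rceil\}$. For large $K$, we can specialize $W_{uv}$ so that it contains $V^u\otimes Z_u$.

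It remains to span, for each $u$, the tensor product over $\Gamma-v$ with $V_u$ replaced by $V_u/Z_u$. This space has dimension at most $(x_u-s_u)N$. By induction, generic tensors on the other edges do this for every $u$ at once. Semicontinuity finishes the proof.
\end{proof}

Given vectors $g_\ell$ in a third space $G$, and a subspace $U\subseteq A\otimes B$, define
\[ \mathcal R_i(U)=\frac{G\otimes E_{i,i}}{G\otimes J_i(U)+\sum_\ell g_\ell\otimes a_\ell E_{i-1,i}+\sum_\ell g_\ell\otimes b_\ell E_{i,i-1}} . \]
Let $K_{i,i}^+$ be the complete bipartite graph $K_{i,i}$ together with an apex joined to all $2i$ vertices.

\begin{lemma}\label{lem:approx}
Fix $i\ge1$ and positive reals $x,\kappa,y,z$ with $y<z$. Give the apex weight $\kappa$, the other vertices weight $x$, and all edges weight $y$. Let $\dim A,\dim B\le xn$ and $\dim G\le\kappa n$. Take $r\ge zn^2$ generic triples $(a_\ell,b_\ell,g_\ell)$, and let $W=\Span\{a_\ell\otimes b_\ell\}$. As $n\to\infty$:
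\begin{enumerate}
\item[(a)] if $\mu(K_{i,i})\le0$, then $\dim E_{i,i}/J_i(W)=o(n^{2i})$;
\item[(b)] if $\mu(K^+_{i,i})\le0$, then $\dim\mathcal R_i(W)=o(n^{2i+1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (b). For (a), omit $G$ from the argument.

Fix $L$ with $(1-i/L)z>y$. Split each of $A,B,G$ into $L$ nearly equal blocks. For each type $(\alpha,\beta,\gamma)\in[L]^3$, specialize at least $\lfloor r/L^3\rfloor$ of the triples to be generic in $A_\alpha\times B_\beta\times G_\gamma$. The space $G\otimes E_{i,i}$ is then graded by blocks. Consider a graded piece with no repeated block,
\[ G_\gamma\otimes\bigotimes_{\alpha\in S}A_\alpha\otimes\bigotimes_{\beta\in S'}B_\beta,\qquad|S|=|S'|=i. \]
Its factors are the vertices of $K_{i,i}^+$. We assign relations to the edges as follows.
\begin{itemize}
\item On $A_\alpha B_\beta$, use $a_\ell\otimes b_\ell$ for the types $(\alpha,\beta,\gamma')$ with $\gamma'\ne\gamma$.
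\item On $G_\gamma A_\alpha$, use $g_\ell\otimes a_\ell$ for the types $(\alpha,\beta',\gamma)$ with $\beta'\notin S'$.
\item On $G_\gamma B_\beta$, use $g_\ell\otimes b_\ell$ for the types $(\alpha',\beta,\gamma)$ with $\alpha'\notin S$.
\end{itemize}
No triple is used twice, and each edge gets at least $(L-i)\lfloor r/L^3\rfloor$ tensors. For large $n$, Lemma~\ref{lem:shearer} with $N=n/L+O(1)$ shows that this piece vanishes in $\mathcal R_i(W)$.

The pieces with a repeated block have total dimension $O(n^{2i+1}/L)$, with a constant independent of $L$. By semicontinuity this bounds the generic dimension too. Since $L$ can be arbitrarily large, (b) follows.
\end{proof}

A standard Borel degeneration turns approximate vanishing into exact vanishing.

\begin{lemma}\label{lem:borel}
Let $\dim V_s\ge c+d_s$ with $d_s\geq1$, for $s=1,2,3$. Let $Y\subseteq\bigotimes_s\Lambda^{d_s}V_s$ have dimension less than $\prod_s\binom{c+d_s}{d_s}$. Then $Y\cap\bigotimes_s\Lambda^{d_s}V'_s=0$ for some subspaces $V'_s\subseteq V_s$ of codimension $c$.
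\end{lemma}

\begin{proof}
The counterexamples of a given dimension form a closed subset of a Grassmannian, invariant under $\prod_s\mathrm{GL}(V_s)$. If there is one, Borel's fixed point theorem gives one that is fixed by the upper triangular matrices. Such a $Y$ is spanned by basis vectors $e_{S_1}\otimes e_{S_2}\otimes e_{S_3}$, and the set of these is closed under lowering indices. Taking $V'_s=\Span\{e_j:j>c\}$ shows that $Y$ contains a basis vector with all indices above $c$. So it contains every basis vector with $S_s\subseteq[c+d_s]$ for all $s$. This contradicts the dimension bound.
\end{proof}

\subsection{Proof of Propositions~\ref{prop:nonzero} and~\ref{prop:equal}}\label{sec:ideals}

With vertex weights $1$ and edge weights $z$, the value $\mu(K_{i,j})$ is
\[ P_{i,j}(z)=\sum_m(-1)^m\binom im\binom jm m!\,z^m . \]
Write $P_i=P_{i,i}$. Then $P_i(z)=(-z)^i\,i!\,L_i(1/z)$, so $z_i$ is the smallest positive zero of $P_i$. Also $P_i'=-i^2P_{i-1}$. We set $z_0=\infty$.

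\begin{proof}[Proof of Proposition~\ref{prop:nonzero}]
Let $H_i(r)=\dim E_{i,i}/J_i(W)$ for $r$ generic generators, with $H_0=1$. Multiplication by one more generator maps $E_{i-1,i-1}/J_{i-1}(W)$ onto the part of $E_{i,i}/J_i(W)$ that this generator kills. So
\begin{equation}\label{eq:step}
0\le H_i(r)-H_i(r+1)\le H_{i-1}(r).
\end{equation}
We claim that $H_i(\lfloor zn^2\rfloor)/\binom ni^2\to P_i(z)$ uniformly on $[0,z_i]$. Assume this for $i-1$, and note that $n^2\binom n{i-1}^2/\binom ni^2\to i^2$.

Summing~\eqref{eq:step} from $0$ to $zn^2$ gives the lower bound
\[ 1-i^2\int_0^zP_{i-1}-o(1)=P_i(z)-o(1). \]
For the upper bound, sum from $zn^2$ to $z'n^2$, where $z_i<z'<z_{i-1}$. Lemma~\ref{lem:approx}(a), with $x=1$ and $y=z_i$, gives $H_i(\lceil z'n^2\rceil)=o(n^{2i})$. So the upper bound is $P_i(z)-P_i(z')+o(1)$. Letting $z'\to z_i$ proves the claim.

The proposition follows because $P_h>0$ on $[0,z_h)$.
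\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:equal}]
If $r\le n_3$ then $U=W$, so let $k=r-n_3\ge1$. The vectors $(\gamma(c_\ell))_\ell$, for $\gamma\in C^*$, form a generic subspace of $\CC^r$ of codimension $k$. Let $G$ be the quotient, and let $g_\ell\in G$ be the image of the $\ell$th basis vector. We may regard the $g_\ell$ as generic, and
\begin{equation}\label{eq:U}
U=\Big\{\sum_\ell\lambda_\ell\,a_\ell\otimes b_\ell:\ \sum_\ell\lambda_\ell g_\ell=0\Big\}.
\end{equation}
The rule $g_\ell\otimes\xi\mapsto(a_\ell\otimes b_\ell)\xi$ defines a surjection
\[ \mathcal R_{h-1}(U)\to J_h(W)/J_h(U). \]
Indeed, it is well defined on $G\otimes E_{h-1,h-1}$ by~\eqref{eq:U}. It kills $G\otimes J_{h-1}(U)$ because $V$ is commutative, and it kills the other relations because $a_\ell^2=b_\ell^2=0$. So it suffices to prove $\mathcal R_{h-1}(U)=0$. This is an open condition on configurations in which the $g_\ell$ span $G$, so one example is enough.

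Two vertex expansions give
\[ P_h=(1-hz)P_{h-1}-(h-1)zP_{h-2,h-1}. \]
Hence, with apex weight $\kappa$, other vertex weights $1$ and edge weights $z$,
\[ \mu(K^+_{h-1,h-1})=\kappa P_{h-1}-2(h-1)zP_{h-2,h-1}=\big(\kappa-2(1-hz)\big)P_{h-1}+2P_h . \]
At $z=z_h$ and $\kappa=\kappa_h-\eps$, this equals $-\eps P_{h-1}(z_h)<0$. For small $\delta$, it therefore stays negative with apex weight $\kappa_h-\eps+2\delta$, other vertex weights $1+2\delta$, and edge weights $z_h-4\delta$.

Put $c=\lceil\delta n\rceil$. Take $r$ generic triples in larger spaces $\tilde A,\tilde B,\tilde G$, of dimensions $n+c$, $n+c$ and $k+c$. Define $\tilde W$ and $\tilde U$ from them as above. Since $r\ge(z_h-3\delta)n^2$, Lemma~\ref{lem:approx}(b) gives $\dim\mathcal R_{h-1}(\tilde W)=o(n^{2h-1})$. Replacing $\tilde W$ by $\tilde U$ removes $O(n)$ generators, which adds $O(n^{2h-2})$ to the dimension. So
\[ Y=\mathcal R_{h-1}(\tilde U)^*\subseteq\tilde G^*\otimes\Lambda^{h-1}\tilde A^*\otimes\Lambda^{h-1}\tilde B^* \]
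has dimension $o(n^{2h-1})$.

For large $n$, Lemma~\ref{lem:borel} applies to $Y$. Dually, there are quotients $G,A,B$ of dimensions $k,n,n$ for which the images of the relations span $G\otimes E_{h-1,h-1}$. The image of $\tilde U$ lies in the space~\eqref{eq:U} of the projected triples. These triples are the example we need.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:sat}}\label{sec:sat}

The plan is to show that any extra elements of the saturation would come from a representation of $\mathcal G=\SL(A)\times\SL(B)$, and then to rule this out.

A \emph{point} is an element $x=([a],[b])$ of $\mathbb P(A)\times\mathbb P(B)$. For a set $S$ of points, $W(S)$ is the span of the matrices $a\otimes b$. In this section a tuple is \emph{generic over} some finite data if its affine coordinates are algebraically independent over the field that the data generate over $\mathbb Q$. A constructible condition defined over that field holds for one such tuple exactly when it holds on a dense open set. We may assume $R\ge\delta n^2$.

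For $|S|\le R$, define
\[ F(S)=\{w\in V:\ w\in\sat W(S\cup Y)\text{ for $Y$ generic over $(S,w)$ with }|S|+|Y|=R\}. \]
This is a subspace containing $\sat W(S)$. It depends constructibly and $\mathcal G$-equivariantly on $S$, and it has a basis defined over the field of $S$. The definition gives two properties, valid when $|S|+|Y|\le R$.
\begin{enumerate}
\item[(F1)] If $Y$ is generic over $S$, then $F(S)\subseteq F(S\cup Y)$.
\item[(F2)] If $Y$ is generic over $(S,w)$ and $w\in F(S\cup Y)$, then $w\in F(S)$.
\end{enumerate}
By the hypothesis and (F1), $F(S)\ne V$ for generic $S$. Let $d_j=\dim F(S)$ for generic $S$ of size $j$, and let $\lambda_j=d_{j+1}-d_j$. Then $\lambda_j\geq0$ and $\sum_j\lambda_j\le n^2$. We write $S+y$ and $S-x$ for adding and removing a point.

\paragraph{Step 1: independence.}
Suppose $|S|=j$ and $j+\lambda_j+2\le R$. We claim that for generic $(S,y,y')$,
\begin{equation}\label{eq:indep}
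F(S+y)\cap F(S+y')=F(S).
\end{equation}
We use a stationarity argument of the kind in~\cite{Nen}. For nonempty $Y$ generic over $(S,y)$, put
\[ K(Y)=F(S+y)\cap\sum_{y''\in Y}F(S+y''). \]
Its dimension depends only on $|Y|$, is nondecreasing, and lies between $d_j$ and $d_j+\lambda_j$. So it is the same at sizes $t$ and $t+1$ for some $t\le\lambda_j+1$.

For $|Y|=t$, the space $K(Y)$ is therefore unchanged when one point of $Y$ is replaced by a fresh generic point. Replacing all of them gives $K(Y)=K(Y')\subseteq F(S\cup Y')$, where $Y'$ is generic over $(S,y,Y)$. By (F2), $K(Y)=F(S)$. This proves~\eqref{eq:indep}. It follows that $\lambda_{j+1}\ge\lambda_j$.

\paragraph{Step 2: a linear stretch.}
Fix an integer $m>12/\delta+2$. For large $n$, the interval $[R-\delta n^2,R-\delta n^2/2]$ contains at least $\delta n^2/(3m)$ disjoint runs of $m$ consecutive integers. On one of these runs, $\sum\lambda_j\le3m/\delta$.

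Step~1 applies throughout that run, so $\lambda_j$ is nondecreasing there. If no value occurred three times, the sum would be at least $m(m-2)/4>3m/\delta$. Hence there is $\rho\ge R-\delta n^2$ with
\[ \lambda_{\rho-1}=\lambda_\rho=\lambda_{\rho+1}=:\lambda<n-1, \]
and~\eqref{eq:indep} holds for $j=\rho-1$ and $j=\rho$.

\paragraph{Step 3: one ambient space.}
Let $S$ be generic of size $\rho$, $\rho+1$ or $\rho+2$. For $x\in S$, the space $L_x(S)=F(S)/F(S-x)$ has dimension $\lambda$. Write $w_x$ for the class of $w\in F(S)$ in it. Define
\[ \tilde V(S)=\Big(V\oplus\bigoplus_{x\in S}L_x(S)\Big)\Big/\Big\{w-\sum_{x\in S}w_x:\ w\in F(S)\Big\}. \]
Its dimension $n^2+\lambda|S|-d_{|S|}$ is the same for all three sizes.

Let $S\subset S+y$ be two such sets. By~\eqref{eq:indep}, the natural maps $L_x(S)\to L_x(S+y)$ are injective, and hence bijective. They induce a map $\tilde V(S)\to\tilde V(S+y)$, because $w_y=0$ for $w\in F(S)$. This map is onto, since $w_y=w-\sum_{x\in S}w_x$ in $\tilde V(S+y)$. So it is an isomorphism. These isomorphisms are compatible with composition of inclusions.

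Now consider ordered generic $\rho$-tuples. Swapping one point for a fresh generic point gives an isomorphism, by passing through the union of size $\rho+1$. Two swaps in different positions commute. Two swaps in the same position compose to a single swap, or to the identity if the second undoes the first. Both statements hold because all the sets involved lie in one generic set of size $\rho+2$.

For generic tuples $S$ and $S'$, choose $S^*$ generic over both. Define $\tau_{S,S'}:\tilde V(S)\to\tilde V(S')$ by swapping $S$ to $S^*$ and then $S^*$ to $S'$, one position at a time. The relations among swaps show the following.
\begin{itemize}
\item $\tau_{S,S'}$ does not depend on $S^*$, and $\tau_{S',S''}\tau_{S,S'}=\tau_{S,S''}$.
\item $\tau_{S,S'}$ commutes with the natural maps from $V$.
\item If $S$ and $S'$ have the same point $x$ in the same position, then $\tau_{S,S'}$ takes the image of $L_x(S)$ to the image of $L_x(S')$. To see this, arrange for the two swaps in that position to be consecutive, so that they cancel.
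\end{itemize}
Use $\tau$ to identify all the spaces $\tilde V(S)$ with one space $\tilde V$.

\paragraph{Step 4: the group action.}
Let $g\in\mathcal G$. Whenever $S$ and $gS$ are both generic, $g$ induces a map $\tilde V(S)\to\tilde V(gS)$. Taking $S^*$ generic over $g$ as well shows that these maps commute with $\tau$. So they define one operator on $\tilde V$.

This gives a homomorphism $\mathcal G\to\mathrm{GL}(\tilde V)$ with constructible graph. In characteristic zero, such a homomorphism is a rational representation. The natural map $V\to\tilde V$ is equivariant. Its kernel lies in $F(S)\ne V$, so it is zero because $V$ is irreducible. By complete reducibility there is an equivariant projection $\pi:\tilde V\to V$.

Let $S$ be a generic $\rho$-tuple and let $x=([a],[b])\in S$. Let $H\subseteq\mathcal G$ be the stabilizer of the vectors $a$ and $b$. For $g\in H$, replace the other points of $S$ by points generic over $(x,g)$. This does not change the image $\tilde V_x$ of $L_x(S)$ in $\tilde V$. The new tuple and its image under $g$ are both generic, and they have $x$ in the same position. So $g$ preserves $\tilde V_x$.

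Now $H\cong(\SL_{n-1}\ltimes\CC^{n-1})^2$ and $\dim\tilde V_x\le\lambda<n-1$. A nontrivial representation of $\SL_{n-1}$ has dimension at least $n-1$, so both copies of $\SL_{n-1}$ act trivially on $\tilde V_x$. Their normal closure is $H$, so $H$ acts trivially. The only vectors of $V$ fixed by $H$ are the multiples of $a\otimes b$. Hence $\pi(\tilde V_x)\subseteq\CC\,a\otimes b$.

Every $w\in F(S)$ equals $\sum_xw_x$ in $\tilde V$. Applying $\pi$ gives $w\in W(S)$. So $F(S)=W(S)$ for generic $S$ of size $\rho$.

Finally, let $S$ be generic of size at most $\rho$. Extend it to size $\rho$ in two jointly generic ways, by $Y$ and by $Y'$. Then
\[ \sat W(S)\subseteq F(S)\subseteq W(S\cup Y)\cap W(S\cup Y')=W(S), \]
because at most $2R\le n^2$ generic rank-1 matrices are linearly independent. \qed

\section{Proofs for Lower Bounds}

\subsection{Proof of Theorem~\ref{thm:size}}

For a linear family $X$ of linear maps, let $\rank X$ be the largest rank in the family. For $\beta,\gamma>0$ put
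\[ R_X(\beta,\gamma)=\min\{\beta\codim F+\gamma\dim G:\ X(a)F\subseteq G\text{ for all }a\}. \]
Call $X$ \emph{$(\theta,t)$-tight} if $X\ne0$ and $R_X(1-\theta,\theta)\ge(1-1/t)\rank X$.

For any such pair $F,G$, the matrix $M(T)$ maps $F\otimes\RR^n$ into $G\otimes\RR^n$. So $\rank M(T)\le2nR_X(\frac12,\frac12)$, and the family in the theorem is $(\frac12,1/\eps)$-tight.

\begin{lemma}
Let $X$ be $(\theta,t)$-tight, with $\theta\in[\frac13,\frac23]$ and $t\ge13$. Then there is a $(\theta',t-4)$-tight family $X'$ with $|\theta'-\theta|\le1/(t-4)$ and $\rank X'\le\frac34\rank X$.
\end{lemma}

\begin{proof}
Let $s=\rank X=\rank X(a_0)$. Write the source as $I\oplus K$ and the target as $I\oplus L$, with $\dim I=s$ and $X(a_0)$ the projection onto $I$. Let $X_1(a):K\to I$ and $X_2(a):I\to L$ be the off-diagonal blocks of $X(a)$.

The Schur complement of the $I$-block of $X(a_0+\tau a)$ vanishes identically. Its terms of order $\tau$ and $\tau^2$ show that the block $K\to L$ is zero and that $X_2(a)X_1(a)=0$. Taking $F\subseteq K$ and $G\subseteq I$, or $F\supseteq K$ and $G\supseteq I$, in the definition of $R_X$ gives
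\[ R_{X_1}(1-\theta,\theta)\ge(\theta-1/t)s,\qquad R_{X_2}(1-\theta,\theta)\ge(1-\theta-1/t)s . \]

For $x,x'\ge0$, define
\begin{align*}
\phi(x)&=\max\{(\theta-x)\codim I_1-(1-\theta)\codim F:\ X_1F\subseteq I_1\},\\
\psi(x')&=\max\{(1-\theta-x')\dim I_2-\theta\dim G:\ X_2I_2\subseteq G\}.
\end{align*}
Both functions are nonnegative and piecewise linear, and both are at most $s/t$ at $0$. Almost everywhere, their slopes are $-\codim I_1$ and $-\dim I_2$, evaluated at maximizers. So each of $\codim I_1$ and $\dim I_2$ has integral at most $s/t$.

Put $\eta=1/(t-1)$. Take $x=u/(1-\theta)$ and $x'=(\eta-u)/\theta$ for $0<u<\eta$. Then
\[ \int_0^\eta(\codim I_1+\dim I_2)\,du\le s/t<\eta s. \]
So $\dim I_2<\dim I_1$ for some $u$. Fix this $u$ and the maximizers $(F,I_1)$ and $(I_2,G)$. Note that $x,x'\le3\eta\le\frac14$.

Let $\bar I=I_1/(I_1\cap I_2)$, of dimension $\sigma\in[1,s]$. We get induced families $\bar X_1:F\to\bar I$ and $\bar X_2:\bar I\to L/G$ with $\bar X_2(a)\bar X_1(a)=0$. Hence $\rank\bar X_1+\rank\bar X_2\le\sigma$.

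A pair of subspaces admissible for $\bar X_1$ lifts to a competitor inside $(F,I_1)$. A pair admissible for $\bar X_2$ lifts to a competitor containing $(I_2,G)$. Maximality therefore gives
\[ R_{\bar X_1}(1-\theta_1,\theta_1)\ge\theta_1\sigma,\qquad R_{\bar X_2}(\theta_2,1-\theta_2)\ge\theta_2\sigma, \]
where $\theta_1=\frac{\theta-x}{1-x}$ and $\theta_2=\frac{1-\theta-x'}{1-x'}$. In particular both families are nonzero.

The differences $\theta-\theta_1$ and $(1-\theta)-\theta_2$ are nonnegative, and their sum is
\[ \frac{(1-\theta)x}{1-x}+\frac{\theta x'}{1-x'}\le\frac{\eta}{1-3\eta}=\frac1{t-4}. \]
So $(1-\frac1{t-4})\rank\bar X_i\le\theta_i\sigma$ for some $i\in\{1,2\}$. That family is $(\theta',t-4)$-tight, with $\theta'=\theta_1$ or $\theta'=1-\theta_2$. Its rank is at most $\frac98\cdot\frac23s=\frac34s$.
\end{proof}

Start from $\theta=\frac12$ and $t=1/\eps\ge24$, and apply the lemma $\lfloor1/(12\eps)\rfloor$ times. Throughout, $t\ge2/(3\eps)\ge16$, and $\theta$ moves by at most $1/8$ in total. So each application is allowed. The last family has rank at least $1$, which proves the theorem. \qed

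\subsection{Proof of Theorem~\ref{thm:minrank}}

We use a hybrid argument. It resembles the recursive constructions of trapdoored matrices from noisy linear equations~\cite{BN,VZ}.

Let $w_0=\lfloor\sqrt{\rho n}\rfloor$. Consider the sequence of formats
\[ (n,n,n),\ (n-1,n,n),\ (n-1,n-1,n),\ (n-1,n-1,n-1),\ \dots,\ (w_0,w_0,w_0), \]
numbered from $0$. Let $\mathcal H_i$ be the set of $n\times n\times n$ tensors $(P_1\otimes P_2\otimes P_3)X+Y$, where $X$ has format number $i$, the $P_j$ are linear maps, and $\rank Y\le i\rho$.

The set $\mathcal H_0$ contains every tensor. The last set consists of tensors of rank at most $w_0^2+3\rho n\le4\rho n$. So for some $i$, the polynomial $f$ vanishes on $\mathcal H_{i+1}$ but not on $\mathcal H_i$. Fix $P_j$ and $Y$ for which $f((P_1\otimes P_2\otimes P_3)X+Y)$ is a nonzero polynomial in $X$.

The mode shortened at this step is a longest one, of length $w>\sqrt{\rho n}$. Call it the first mode. Define $\Phi$ by truncating a $w\times w\times w$ tensor to format number $i$ and then applying the affine map above. Then $f\circ\Phi$ is nonzero.

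Let $X\in\mathcal M_{w,\rho}$. Choose a functional $y\ne0$ such that the slice $X(y)$ has rank at most $\rho$, and a vector $u$ with $y(u)=1$. Then $X-u\otimes X(y)$ is supported on the hyperplane $\ker y$ in the first mode, and $u\otimes X(y)$ has rank at most $\rho$. So $\Phi(X)\in\mathcal H_{i+1}$, and $f(\Phi(X))=0$. \qed

\subsection{Proof of Corollary~\ref{cor:hard}}

We may assume $\delta<1/2$. Let $\rho=\lceil n^{\delta/2}\rceil$ and $r=4\rho n$, so that $r+1\le n^{1+\delta}$ for large $n$. Run the algorithm on a tensor~\eqref{eq:T} whose components have algebraically independent real entries. For a decomposition algorithm, append a test that the output sums to $T$. This test is rational, by Newton's identities.

Every quantity tested along this path is a rational function of the input. Suppose that all those that vanish at $T$ vanish identically. Then every tensor near $T$ follows the same path. For rank detection this is impossible, because generic tensors of rank $r+1$ occur arbitrarily near $T$. For decomposition it is impossible because tensors of complex rank at most $r$ have dimension at most $3nr<n^3$.

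So the numerator $f$ of some tested quantity is a nonzero integer polynomial with $f(T)=0$. By algebraic independence, $f$ vanishes on all tensors of rank at most $r$. Tracking numerators and denominators gives $f$ a division-free circuit of size $\poly(n)$ with constants $0$ and $1$.

Apply Theorem~\ref{thm:minrank}. Since $\deg f\le2^{\poly(n)}$, the maps $P_j$ and the components of $Y$ can be taken to have integer entries with $\poly(n)$ bits. Then $g=f\circ\Phi$ has a circuit of the same kind, of size $s=\poly(w)$, and $\rho\ge\lceil w^{\delta/2}\rceil$.

The degree of $g$ is at most $2^s$, and its coefficients are at most $2^{2^s}$ in absolute value. A nonzero coefficient thus has at most $2^s$ prime factors. So there is a prime $\pi>2^{s+1}$ with $O(s)$ bits such that $g\not\equiv0\pmod\pi$.

The vanishing of $g$ on planted instances is a polynomial identity over $\mathbb Z$, so it holds over $\FF_\pi$. By the Schwartz--Zippel lemma, $g$ is nonzero on a uniform tensor with probability at least $1/2$. Evaluating $g$ modulo $\pi$ therefore distinguishes the two distributions. Since $w>\sqrt n$, this happens for infinitely many $w$, contradicting Hypothesis~\ref{hyp}. \qed

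\end{document}
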